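# An elementary proof of the Cha–Powell theorem on non-concordant links with homology cobordant zero surgeries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha and Powell constructed infinite families of 3-component links whose zero surgeries are homology cobordant but not homeomorphic, and which are height $h$ but not height $h+1$ grope concordant. Their proof uses topological surgery and $L^2$-signatures. We give a short proof that uses neither. It also makes the cobordisms smooth and extends the range from $h\ge3$ to $h\ge2$.

## 1. Introduction

Links in $S^3$ are ordered and oriented, and $M_L$ denotes zero-framed surgery on $L$.

**Theorem.** *Let $h\ge2$. There are 3-component links $L_0,L_1,\dots$, with unknotted components and vanishing pairwise linking numbers, such that for all $i\ne j$:*

1. *$M_{L_i}$ and $M_{L_j}$ are not homeomorphic.*
2. *There is a smooth homology cobordism between $M_{L_i}$ and $M_{L_j}$ in which the $k$th meridians of $L_i$ and $L_j$ are freely homotopic, for $k=1,2,3$.*
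3. *$L_i$ and $L_j$ are smoothly height $h$ symmetric grope concordant, but are not height $h+1$ symmetric grope concordant, even topologically. In particular, they are not concordant.*

### Previous results

Cha and Powell [CP, Theorem 1.1] proved this for $h\ge3$, with a topological cobordism in (2). I know of no other proof of their theorem.

For knots, Cochran, Franklin, Hedden and Horn [CFHH] showed that homology cobordism of zero surgeries does not imply smooth concordance. Yasui [Y] showed that homeomorphism does not imply it either. Kuzbary and Stees [KS] give further constructions of non-concordant links with the same zero surgery. They also show that the zero trace need not determine the Milnor invariants beyond the first non-vanishing ones, which is close in spirit to our obstruction.

### What is new

The smooth cobordisms and the case $h=2$ go beyond [CP, Theorem 1.1], but the main contribution is the proof.

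| Step | In [CP] | Here |
|---|---|---|
| Homology cobordism | Framed bordism of $T^3$, the Wall group $L_4(\mathbb Z[\mathbb Z^3])$, Freedman–Quinn surgery | An unknot in a ball |
| Height $h$ | Iterated satellites of a knot of Cochran and Teichner | One standard grope |
| Not height $h+1$ | Solvable cobordisms and amenable $L^2$-signatures [C], Cheeger–Gromov bounds, higher-order Blanchfield duality | A homomorphism to a finite $p$-group |
| Not homeomorphic | Kneser–Haken finiteness, a representation found by computer | Counting homomorphisms to $S_4$ |

We add to the Whitehead link a third component which is an iterated commutator of longitudes. Longitudes bound surfaces, so this component bounds a grope. After zero surgery they bound discs, so it becomes a local unknot (§2). Before surgery, a finite $p$-group detects it (§3). A final concordance makes the surgery manifolds distinct (§4).

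Our links differ from those of [CP]. Theirs are satellites of the Borromean rings and cannot be distinguished by nilpotent quotients. The theorem does not ask for that property. We neither use nor reprove their companion results [CP, Theorems 1.2 and 1.3].

Only textbook topology and the standard presentation of the Whitehead link group are assumed. The model in §2.2 is the usual thickened grope [FQ, Chapter 2]. Lemma 2 adapts the argument of Stallings [S] and Dwyer [D]; see [KT] for its use with gropes. The homomorphism in §3 is a truncated Magnus expansion, as in Milnor's work [M].

### Conventions

We write $[a,b]=aba^{-1}b^{-1}$, $G^{(0)}=G$ and $G^{(n+1)}=[G^{(n)},G^{(n)}]$.

A *grope of height 1* is a compact connected oriented surface with one boundary circle. A *grope of height $n+1$* is such a surface, called the bottom stage, with a grope of height $n$ attached to each curve of a symplectic basis. By induction, the boundary of a height $n$ grope in a space $W$ lies in $\pi_1(W)^{(n)}$. In an *annular* grope the bottom stage has two boundary circles.

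A grope in a 4-manifold is *framed* if it comes with a neighbourhood equal to its standard 3-dimensional thickening times an interval. In particular, a grope embedded in an oriented hypersurface of $S^3\times[0,1]$ is framed.

Two links are *height $n$ grope concordant* if their corresponding zero-framed components cobound disjoint framed annular gropes of height $n$ in $S^3\times[0,1]$. Stacking shows that this is an equivalence relation. A concordance, with its tubular neighbourhood, is a grope concordance of every height, with bottom stages of genus zero.

Throughout, fix $h\ge2$ and put $m=2^{h-1}$.

## 2. Links with the same zero surgery

### 2.1. The Whitehead link

Let $J=J_1\cup J_2$ be the Whitehead link, that is, the two-bridge link $\mathfrak b(8,3)$. Its components are unknotted and have linking number zero. Let $X$ be its exterior. The two-bridge presentation ([BZ, Chapter 12], [LS, §3]) is
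$$\pi_1(X)=\langle x,y\mid yv=vy\rangle,\qquad v=xyx^{-1}y^{-1}x^{-1}yx .$$
Here $x$ and $y$ are meridians of $J_1$ and $J_2$. The word $v$, with exponents $(-1)^{\lfloor 3i/8\rfloor}$ for $1\le i\le7$, is read off by travelling once along $J_2$. So, writing $y_k=x^kyx^{-k}$, the zero-framed longitude of $J_2$, suitably oriented, is
$$\lambda=vy^{-1}=y_1\,y_0^{-1}\,y_{-1}\,y_0^{-1}.\tag{2.1}$$

Let $N$ be the tubular neighbourhood of $J_2$, and let $T=\partial N\subset\partial X$. "Longitude" will mean a zero-framed longitude on $T$. Since $J_2$ is unknotted, a longitude bounds a disc $D$ in $S^3\setminus\operatorname{int}N$. Since the linking number is zero, a longitude also bounds a Seifert surface $F$ in $X$.

### 2.2. A thickened grope

Call a system of disjoint oriented curves on the boundary of a handlebody *standard* if the handlebody is a ball joined by 1-handles, called *stems*, to solid tori $S^1\times D^2$, and the curves are circles $S^1\times\{\mathrm{pt}\}$, one on each solid torus. Equivalently, some complete system of meridian discs is geometrically dual to the curves. Attaching 2-handles along a standard system produces a ball.

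Fix $j\ge0$. Let $P$ be a genus $j$ surface with one boundary circle, and take a symplectic basis with $\partial P=\prod_i[\alpha_i,\beta_i]$. Start with the handlebody $P\times[-1,1]$, identify $P$ with $P\times0$, and *mark* the curves $\alpha_i\times\{1\}$ and $\beta_i\times\{-1\}$. This system is standard: view $P$ as a disc with $2j$ bands, and use the thickened cocores of the bands as meridian discs.

Now perform the following step $h-2$ times.

> For each marked curve $a$, take a punctured torus $Q$ with $\partial Q=[\alpha,\beta]$. Glue on $Q\times[-1,1]$ by identifying $\partial Q\times[-1,1]$ with an annular neighbourhood of $a$, so that $\partial Q\times0=a$. Replace $a$ by the two marked curves $\alpha\times\{1\}$ and $\beta\times\{-1\}$.

The solid torus that carried $a$ becomes a collar on $\partial Q\times[-1,1]$, so the system stays standard. Call the final handlebody $H$. The curve $\partial P$ lies on $\partial H$ and misses the marked curves.

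The surfaces $P$ and $Q\times 0$, with the annuli $\alpha\times[0,1]$ and $\beta\times[-1,0]$ from every stage, form a grope of height $h-1$ whose top basis curves are joined by annuli to the marked curves. *Attaching a surface to each marked curve therefore gives a grope of height $h$.*

Each pair $(\alpha_i,\beta_i)$ starts a binary tree of replacements, which ends in $m$ marked curves. In each of these $j$ trees, number the marked curves $1,\dots,m$ from left to right, always putting the descendants of $\alpha$ before those of $\beta$.

### 2.3. The knots $K_j$

Embed $H$ in $X\setminus D$ as follows. Choose $jm$ disjoint longitudes in $T\setminus\partial D$, oriented like $\lambda$. Send the marked curves to these longitudes. Send their solid tori to thin neighbourhoods of them in $X$, meeting $T$ in narrow annuli about the marked curves. Put the ball and the stems in the interior of the connected manifold $X\setminus D$.

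Based along its stem, each marked curve represents a conjugate $c\lambda c^{-1}$. Winding the stem once around a small meridian of $J_1$ changes the exponent sum of $x$ in $c$ by $\pm1$. We can therefore choose the stems so that:

$$\text{each curve numbered $s$ represents some $c\lambda c^{-1}$, where $x$ has exponent sum $3s$ in $c$.}\tag{2.2}$$

Let $K_j\subset\operatorname{int}X$ be the image of $\partial P$.

**Proposition 1.**

(a) *$J\cup K_j$ has unknotted components and vanishing pairwise linking numbers.*

(b) *There is an orientation-preserving diffeomorphism $M_{J\cup K_j}\to M_J\,\#\,(S^1\times S^2)$ taking the three meridians to the conjugacy classes of $x,y,z$ in $\pi_1(M_J)*\langle z\rangle$.*

(c) *$J\cup K_j$ is smoothly height $h$ grope concordant to the split union of $J$ and an unknot.*

*Proof.* (a) The linking numbers vanish because $K_j$ bounds $P\subset X$. Join the marked curves, by disjoint nested annuli in $N$, to the boundaries of parallel copies of $D$. This gives disjoint discs in $S^3$ that meet $H$ exactly in the marked curves. The union of $H$ and the thickened discs is a ball with $K_j$ on its boundary. So $K_j$ is unknotted.

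(b) In $M_J$, the marked curves bound disjoint meridian discs of the solid torus glued to $T$. The union of $H$ and these thickened discs is again a ball with $K_j$ on its boundary. Enlarge it slightly to a ball $B$. Then $K_j$ is unknotted in $B$, and its surgery framing is the one given by $P\subset B$.

Intersection number with $P$ gives an isomorphism $\pi_1(B\setminus K_j)\cong\mathbb Z$. So an arc that crosses $B$ and misses $P$ can be homotoped into $\partial B$, rel endpoints, within $B\setminus K_j$. The meridians of $J$ lie on $\partial X$ and miss $P$. Hence they are freely homotopic in $M_J\setminus K_j$ to loops outside $\operatorname{int}B$. These loops still represent the conjugacy classes of $x$ and $y$ in $\pi_1(M_J\setminus\operatorname{int}B)=\pi_1(M_J)$.

An ambient isotopy of $M_J$ takes $(B,K_j)$ to a fixed ball containing a fixed oriented unknot. Zero surgery on that unknot adds a summand $S^1\times S^2$, whose fundamental group is generated by the meridian $z$. This proves (b).

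(c) Consider the hypersurface
$$Y=\partial\big(X\times[\tfrac14,\tfrac12]\big)\subset(S^3\setminus J)\times[0,1],$$
with corners rounded. Place $H$ in $X\times\{\frac14\}$. The marked curves $a$ bound disjoint parallel copies $F_a$ of $F$. Attach to each $a$ the surface
$$a\times[\tfrac14,\tfrac12]\ \cup\ F_a\times\{\tfrac12\}.$$
The result is a grope of height $h$ with boundary $K_j\times\{\frac14\}$. It is embedded in $Y$, and hence framed.

Remove from $P$ a small disc that misses the basis curves and, in $X$, all the $F_a$. Let $O$ be its boundary. Add the annuli $K_j\times[0,\frac14]$ and $O\times[\frac14,1]$. The normal field of $P$ in $X$ extends along them and gives the zero framings of $K_j$ and $O$. This annular grope and $J\times[0,1]$ form the required grope concordance. ∎

## 3. The obstruction at height $h+1$

**Lemma 2.** *Let $\Sigma$ be the union of the bottom stages of a height $h+1$ grope concordance. Let $W$ be the exterior of $\Sigma$, and let $X_0\subset\partial W$ be the link exterior in $S^3\times0$. If $G$ is nilpotent and $G^{(h)}$ is central, then every homomorphism $\rho\colon\pi_1(X_0)\to G$ extends to $\pi_1(W)$.*

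*Proof.* Put $\partial_0\Sigma=\Sigma\cap(S^3\times0)$. Apply Mayer–Vietoris to $S^3\times[0,1]=W\cup(\Sigma\times D^2)$, relative to $S^3\times0$. It shows that crossing with the meridian circle gives isomorphisms
$$H_{k-1}(\Sigma,\partial_0\Sigma)\cong H_k(W,X_0).\tag{3.1}$$
Thus $H_1(W,X_0)=0$, and $H_2(W,X_0)$ is generated by the tori $T_\gamma=\gamma\times S^1$, where $\gamma$ runs over the symplectic basis of $\Sigma$. These tori are closed, so the exact sequence of the pair gives:

- $H_1(X_0)\to H_1(W)$ is an isomorphism, and in particular $H_1(W)$ is free abelian;
- $H_2(W)$ is generated by the image of $H_2(X_0)$ and the tori $T_\gamma$.

The group $\pi_1(T_\gamma)$ has a basis consisting of a meridian and the curve $\gamma'$ along which the grope attached to $\gamma$ enters $W$. That grope has height $h$, so $\gamma'\in\pi_1(W)^{(h)}$.

Now induct on the nilpotency class of $G$, starting from the trivial group. Let $C$ be the centre of $G$. Then $(G/C)^{(h)}=1$, so by induction $\rho$ modulo $C$ extends to $\sigma\colon\pi_1(W)\to G/C$. The obstruction to lifting $\sigma$ through the central extension $G\to G/C$ lies in
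$$H^2(W;C)=\operatorname{Hom}(H_2(W),C).$$
It vanishes on $X_0$, where $\rho$ is a lift. It vanishes on each $T_\gamma$, because $\sigma(\gamma')=1$, so that $\sigma$ factors through $\mathbb Z$ there. Hence $\sigma$ has a lift $\tilde\sigma\colon\pi_1(W)\to G$.

On $\pi_1(X_0)$, the maps $\rho$ and $\tilde\sigma$ differ by a homomorphism to $C$. This homomorphism extends to $\pi_1(W)$ because $H_1(X_0)\cong H_1(W)$. Multiplying $\tilde\sigma$ by it gives an extension of $\rho$. ∎

### The group

Let $p>3m+4$ be prime. Take the free associative $\mathbb F_p$-algebra on generators $e_k$, $k\in\mathbb Z/p$. Set $e_ke_l=0$ whenever $l\ne k+3$, and set all monomials of degree $m+1$ equal to zero. The quotient has a basis consisting of $1$ and the monomials $e_ke_{k+3}e_{k+6}\cdots$ of degrees $1,\dots,m$.

Every subspace of the degree $m$ part is an ideal. So we may further identify the $p$ basis monomials of degree $m$ with a single nonzero element $\omega$. Let $I$ be the ideal generated by the $e_k$ in the resulting algebra. Then $I^m=\mathbb F_p\,\omega$ and $I^{m+1}=0$.

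The shift $\tau\colon e_k\mapsto e_{k+1}$ is an automorphism of order $p$ that fixes $\omega$. Define
$$G=(1+I)\rtimes\langle\tau\rangle .$$
This is a finite $p$-group, so it is nilpotent. For $a\in I^d$ and $b\in I^{d'}$ we have
$$[1+a,1+b]\equiv1+ab-ba\pmod{I^{d+d'+1}}.\tag{3.2}$$
Since $G^{(1)}\subset1+I$, it follows that $G^{(h)}\subset1+I^{2^{h-1}}=1+\mathbb F_p\,\omega$. So $G^{(h)}$ is central.

The element $1+e_0$ commutes with $1+e_1$ and with $1+e_{-1}$, because $e_0e_{\pm1}=e_{\pm1}e_0=0$. As $v=y_1y_0^{-1}y_{-1}$, the assignment
$$\rho_0(x)=\tau,\qquad\rho_0(y)=1+e_0$$
respects the relation $yv=vy$. It therefore defines a homomorphism $\rho_0\colon\pi_1(X)\to G$.

**Lemma 3.** *Let $\rho\colon\pi_1(X)\to G$ send $x$ to a conjugate of $\tau$ and $y$ to a conjugate of $1+e_0$. Then*
$$\rho(K_j)=1+j\,(2^m+2)\,\omega .$$

*Proof.* The claimed value is central, so we are free to conjugate $\rho$. First arrange that $\rho(x)=\tau$. Then $\rho(y)\equiv1+e_k$ modulo $I^2$ for some $k$, and conjugating by $\tau^{-k}$ makes $k=0$. By (2.1) and (2.2), a marked curve numbered $s$ maps to $1+u_s$ modulo $I^2$, where
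$$u_s=e_{3s-1}-2e_{3s}+e_{3s+1}.$$
Since $p>3m+4$, no subscripts wrap around modulo $p$. The defining relations, and the fact that $m$ is even, give
$$u_tu_s=0\quad(1\le s<t\le m),\qquad u_1u_2\cdots u_m=\big(1+(-2)^m+1\big)\omega=(2^m+2)\,\omega .$$

The marked curves generate $\pi_1(H)$, so $\rho$ maps $\pi_1(H)$ into $1+I$. Conjugation by $1+I$ acts trivially on each $I^d/I^{d+1}$. Base paths in $H$ therefore do not affect the leading terms computed below.

Now work down one of the $j$ binary trees. We claim that the iterated commutator whose descendants are numbered $s,\dots,t$ maps to $1+u_s\cdots u_t$, plus terms of higher degree. Indeed, by induction and (3.2), the leading term at a branching is
$$(u_s\cdots u_r)(u_{r+1}\cdots u_t)-(u_{r+1}\cdots u_t)(u_s\cdots u_r),$$
and the second product vanishes because it contains $u_tu_s$.

Since $I^{m+1}=0$, each $[\alpha_i,\beta_i]$ maps exactly to $1+(2^m+2)\omega$. The curve $K_j$ is the product of $j$ such commutators, and $\omega^2=0$. ∎

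**Proposition 4.** *If $i\neq j$, then $J\cup K_i$ and $J\cup K_j$ are not height $h+1$ grope concordant, even topologically.*

*Proof.* Suppose they are. Choose the prime $p>3m+4$ so that it does not divide $(i-j)(2^m+2)$. The first two gropes form a grope concordance from $J$ to itself. Let $W$ be the exterior of their bottom stages. It contains the third grope.

By Lemma 2, $\rho_0$ extends from the copy of $X$ in $S^3\times0$ to $\pi_1(W)$. Corresponding meridians of $J$ at the two ends are freely homotopic in $W$, so Lemma 3 applies at both ends. Thus $K_i\times0$ and $K_j\times1$ map to the distinct central elements
$$1+i(2^m+2)\omega\qquad\text{and}\qquad1+j(2^m+2)\omega.$$

On the other hand, the third grope shows that these two curves differ, up to conjugacy, by an element of $\pi_1(W)^{(h+1)}$. Since $G^{(h)}$ is central, $G^{(h+1)}=1$. So their images are conjugate, which is a contradiction. ∎

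The links $J\cup K_j$ now satisfy the whole theorem except (1), since their zero surgeries are diffeomorphic.

## 4. Making the zero surgeries distinct

Let $\nu(L)$ be the number of homomorphisms from $\pi_1(M_L)$ to the symmetric group $S_4$. It is finite, and it is a homeomorphism invariant of $M_L$.

**Lemma 5.** *For all $j$ and $n$, the link $L=J\cup K_j$ is smoothly concordant to a link $L'$ with unknotted components and $\nu(L')\ge4^n$.*

*Proof.* The group $H_1(M_J)$ is free abelian on $x,y$. By Proposition 1(b), there is therefore a surjection $\varphi\colon\pi_1(M_L)\to S_3\subset S_4$ with
$$x\mapsto1,\qquad y\mapsto(12),\qquad z\mapsto(13).$$
Choose based meridians of $J_2$ and $K_j$ in $S^3\setminus L$ with images $(12)$ and $(13)$. We may assume that their base paths form an embedded arc. A neighbourhood of this arc is a ball meeting $L$ in two trivial strands.

In this ball, let $\eta$ be the unknot that links the two strands as in the Borromean rings. It represents the commutator of the two meridians, so $\varphi(\eta)$ is a 3-cycle. Orient $\eta$ so that $\varphi(\eta)=(123)$. For each single component of $L$, the curve $\eta$ bounds a disc missing that component.

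Let $R$ be the connected sum of $n$ trefoils and $n$ mirror images of the trefoil. This knot is smoothly slice. Form $L'$ by tying the solid torus exterior of $\eta$, which contains $L$, into the knot $R$ with zero framing. Each component of $L$ lies in a ball in this solid torus, so it stays unknotted. A concordance from $R$ to the unknot has a neighbourhood $(S^1\times D^2)\times[0,1]$. Inside it, $L\times[0,1]$ is a concordance from $L'$ to $L$.

The manifold $M_{L'}$ is obtained from $M_L$ by replacing a neighbourhood of $\eta$ with the exterior $X_R$ of $R$, exchanging meridians and longitudes. Consider any homomorphism $\pi_1(X_R)\to A_4$ that sends the meridian to $(123)$. It kills the longitude, which lies in the second derived subgroup. By van Kampen's theorem it therefore combines with $\varphi$ to give a homomorphism $\pi_1(M_{L'})\to S_4$.

Finally, $\pi_1(X_R)$ is the amalgam of $2n$ trefoil groups $\langle a,b\mid aba=bab\rangle$ along the meridian $a$. With $a\mapsto(123)$, each $b$ can be sent independently to $(123)$ or to $(134)$. This gives $4^n$ distinct homomorphisms. ∎

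**Proof of the Theorem.** Using Lemma 5, choose inductively links $L_j$ with unknotted components, smoothly concordant to $J\cup K_j$, such that
$$\nu(L_0)<\nu(L_1)<\nu(L_2)<\cdots.$$
This gives (1). The linking numbers vanish by Proposition 1(a), since they are concordance invariants. Statement (3) follows by stacking from Propositions 1(c) and 4.

For (2), the exterior of a smooth concordance is a homology cobordism of link exteriors, by (3.1) in genus zero. Glue in a copy of $(S^1\times D^2)\times[0,1]$ for each component, using the zero framing. The result is a smooth homology cobordism of the zero surgeries in which corresponding meridians cobound annuli.

We thus have such cobordisms from $M_{L_i}$ to $M_{J\cup K_i}$ and from $M_{J\cup K_j}$ to $M_{L_j}$. Proposition 1(b) gives an orientation-preserving diffeomorphism $M_{J\cup K_i}\cong M_{J\cup K_j}$ that preserves the free homotopy classes of the meridians. Gluing the two cobordisms along it proves (2). ∎
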